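\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Maximal averages along invariant hypersurfaces]
{Sharp $L^p$-estimates for maximal averages along invariant hypersurfaces}
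\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stein's spherical maximal operator is bounded on $L^p(\RR^D)$ exactly when $p>D/(D-1)$. Its classical extensions to other hypersurfaces rely on curvature, or on pointwise decay of the Fourier transform of the surface measure. We show that invariance under a suitable compact group can replace such assumptions altogether.

By combining Plancherel's theorem with Fourier restriction estimates for the orbits of the group, we obtain Stein's full range for every compactly supported invariant measure with $(D-1)$-dimensional growth. This applies to the isotropy representations of all but finitely many irreducible symmetric spaces.

As an application, we determine the critical exponent for the unit sphere of every unitarily invariant norm on $m\times n$ matrices, provided that $\max\{m,n\}\ge5$ in the real case and $\max\{m,n\}\ge 3$ in the complex case. It always equals $D/(D-1)$. This includes the operator norm and the trace norm, whose spheres are singular and have identically vanishing Gaussian curvature.
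\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a Euclidean space of dimension $D\ge3$. To a compactly supported positive Borel measure $\mu$ on $V$ we attach the operators
$$
A_tf(x):=\int f(x-ty)\,d\mu(y),\qquad \M_\mu f(x):=\sup_{t>0}|A_tf(x)|.
$$
We call $\M_\mu$ bounded on $L^p$ if $\|\M_\mu f\|_p\le C\|f\|_p$ for all Schwartz functions $f$. When $\mu$ is the surface measure of a hypersurface $S$, we write $\M_S$.

Stein \cite{St} proved that for the Euclidean sphere, $\M_S$ is bounded on $L^p$ if and only if
\begin{equation}\label{stein}
p>\frac{D}{D-1}.
\end{equation}
Condition \eqref{stein} is necessary for the unit sphere of any norm, but in general it is far from sufficient. For the $\ell^q$-norm with $q$ even, $\M_S$ is unbounded when $p<q/(D-1)$. For the $\ell^1$- and $\ell^\infty$-norms it is unbounded for all finite $p$.

Finding the critical exponent of a degenerate hypersurface is an old problem. Greenleaf \cite{Gr} obtained the range $p>(k+1)/k$ when $k\ge2$ principal curvatures do not vanish. Rubio de Francia \cite{RdF} obtained $p>1+1/(2a)$ when $\hat\mu$ and its gradient decay with order $a>1/2$. Smooth hypersurfaces whose curvature vanishes to finite order were studied in \cite{SoSt}, \cite{CMa}, and convex ones of finite type in \cite{NSW}, \cite{ISS}. Sharp results for large classes of surfaces in $\RR^3$ can be found in \cite{IKM}, \cite{BDIM}, \cite{BLMW}. For some hypersurfaces in $\RR^4$ with vanishing Gaussian curvature, see \cite{IT}. Averages over a single family of orbits of a compact group were considered by Cowling and Meaney \cite{CMe}.

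\smallskip

In this article we solve the problem for the matrix analogues of the norms above. Let $\FF$ be $\RR$, $\CC$ or $\HH$. A norm $N$ on $\FF^{m\times n}$ is \emph{unitarily invariant} if $N(UXU')=N(X)$ for all unitary matrices $U,U'$ over $\FF$. Such a norm is a symmetric norm of the singular values of $X$.

\begin{thm}\label{normthm}
Let $V=\FF^{m\times n}$ and $D=\dim_\RR V$. Assume that $\max\{m,n\}$ is at least $5$ if $\FF=\RR$, at least $3$ if $\FF=\CC$, and at least $2$ if $\FF=\HH$. Let $S$ be the unit sphere of any unitarily invariant norm on $V$. Then $\M_S$ is bounded on $L^p(V)$ if and only if $p>D/(D-1)$.
\end{thm}

\noindent{\bf Examples.} Let $\FF=\RR$ and $2\le m\le n$.

(a) For the operator norm, all normals of $S$ at smooth points are matrices of rank one. Hence at most $m+n-2$ of the $mn-1$ principal curvatures are non-zero. On the smooth part of $S$, the results of \cite{Gr} and \cite{RdF} give no more than
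$$
p>1+\frac1{m+n-2},\qquad\text{whereas the true range is}\qquad p>1+\frac1{mn-1}.
$$

(b) For the trace norm, $S$ is ruled by flat faces of dimension $m(m+1)/2-1$. For the Schatten $q$-norms, the critical exponent does not depend on $q\in[1,\infty]$, in contrast with the $\ell^q$-norms.

(c) Some restriction on the size is needed. A real $2\times2$ matrix can be identified with the pair $(z,w)\in\CC^2$ formed by its conformal and anticonformal parts. The trace norm is then $2\max\{|z|,|w|\}$. Thus $S$ contains the product of a circle and a disc, and $\M_S$ is unbounded for $p\le2$, although $D/(D-1)=4/3$.

\smallskip
To our knowledge, the exponents in (a) and (b) were not known before.

\medskip

\noindent{\bf An application to symmetric spaces.} Convexity plays no role in our upper bounds. Besides invariance, we only use the growth condition
\begin{equation}\label{growth}
\mu(B(x,r))\le Cr^{D-1}\qquad\text{for all } x\in V,\ r>0.
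\end{equation}

\begin{thm}\label{symthm}
For all but finitely many irreducible Riemannian symmetric spaces $G/K$ of non-compact type, with $K$ connected, the following holds. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, $V=\mathfrak p$ and $D=\dim V$. If $\mu$ is any translate of a compactly supported $K$-invariant positive measure satisfying \eqref{growth}, then $\M_\mu$ is bounded on $L^p(V)$ for $p>D/(D-1)$.
\end{thm}

This range is sharp for the boundary of every $K$-invariant convex body. One such body is the set of density matrices of a large fixed size, centered at the normalized identity. Section \ref{sec:sym} lists the spaces that are covered.

\medskip

\noindent{\bf Remaining cases.} Our method leaves open the matrix sizes with $m,n\ge2$ that are excluded in Theorem \ref{normthm}, apart from the failure in Example (c). It also leaves open finitely many symmetric spaces. We do not know whether any irreducible symmetric space is a true exception.

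\subsection{On the proof strategy}
Consider the part of the maximal operator with $1\le t\le2$ and frequency $|\xi|\sim\la$. The classical argument interpolates between an $L^1$-bound of size $\la$ and an $L^2$-bound which is governed by the supremum of $|\hat\mu|$. For the operator norm this supremum is much larger than for the Euclidean sphere. However, it is attained only near the cone of matrices of rank one. In the mean square, $\hat\mu$ behaves as it does for the sphere, since \eqref{growth} implies
$$
\int_{|\xi|\le\la}|\hat\mu(\xi)|^2\,d\xi\lesssim\la .
$$

We therefore work directly at the critical exponent and estimate the operator from $L^p$ to $L^2$. As $|\hat\mu|^2$ is constant on the orbits of the group, it is enough to control the mean of $|\hat f|^2$ over each orbit. This is a restriction problem, with dual exponent $p'=D$. The curvature that is missing from $S$ is thus supplied by the orbits in frequency space. The estimate must be uniform over all orbits, including the most singular ones, and proving this takes up most of the paper.

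The use of $L^2$-restriction estimates for $L^p$-bounds of localized operators goes back to Fefferman and Stein \cite{Fe}. The averaging over orbits follows Mattila's treatment of distance sets \cite{Ma}. Restriction to fixed orbits of compact groups was studied by Mockenhaupt \cite{Mo}. We also borrow the Hessian computation of \cite{DKV}, the multilinear change of variables used by Drury and Christ for $k$-plane transforms (see \cite{Ch}), and the bootstrap of Nagel, Stein and Wainger \cite{NStW} in the form due to Christ (see \cite{Ca}).

\medskip

\noindent{\bf Notation and conventions:} We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on the group, the dimension, the exponents and the measure $\mu$. Haar measures and measures on spheres have mass one. We sometimes denote them by $\PP$, and the corresponding integrals by $\EE$. Spaces of matrices carry the inner product $\langle X,Y\rangle=\re\tr(X^*Y)$ with norm $|X|$, and $\|X\|$ is the operator norm. The exponent conjugate to $q$ is $q'$, and
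$$
\hat f(\xi):=\int_V f(x)e^{-i\langle x,\xi\rangle}\,dx.
$$

\section{Classes of measures and group actions}\label{sec:classes}

Let $K$ be a compact Lie group acting orthogonally on $V$. For $H\in V$ put
$$
\vp_H(X):=\int_Ke^{i\langle kH,X\rangle}\,dk .
$$

\noindent{\bf Invariant measures:} By $\F(K)$ we denote the class of all translates of compactly supported $K$-invariant positive measures which satisfy \eqref{growth}.

\medskip

\noindent{\bf Admissible actions:} We call $(K,V)$ \emph{admissible} if for every $q>D$ there is a constant $C_q$ such that, for all Schwartz functions $f$,
\begin{equation}\label{restr}
\int_K|\hat f(kH)|^2\,dk\le C_q\|f\|_{q'}^2\qquad\text{for all } H\in V \text{ with } |H|=1 .
\end{equation}

\begin{remark}\label{convex}
The surface measure on the boundary of a $K$-invariant convex body $\Omega$ lies in $\F(K)$. Indeed, if $B$ is a ball, then the boundary of the convex set $\Omega\cap B$ has no larger area than the boundary of $B$.
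\end{remark}

Expanding the square, we find that
\begin{equation}\label{TT}
\int_K|\hat f(kH)|^2\,dk=\iint f(X)\overline{f(X')}\,\vp_H(X'-X)\,dX\,dX'.
\end{equation}

\begin{lemma}\label{criterion}
If $\sup_{|H|=1}\|\vp_H\|_s<\infty$ for every $s>D/2$, then $(K,V)$ is admissible. This holds in particular if, for every $a<2$,
\begin{equation}\label{decay2}
|\vp_H(X)|\le C_a(1+|X|)^{-a}\qquad\text{for all } |H|=1,\ X\in V .
\end{equation}
\end{lemma}

\begin{proof}
By the inequalities of H\"older and Young, the right-hand side of \eqref{TT} is at most $\|\vp_H\|_{q/2}\|f\|_{q'}^2$.
\end{proof}

\begin{lemma}\label{scaling}
Let $(K,V)$ be admissible and $q>D$. Then
\begin{align}
\int_K|\hat f(k\xi)|^2\,dk&\lesssim|\xi|^{-2D/q}\|f\|_{q'}^2,&&\xi\ne0,\label{restr2}\\
\PP\{k:|kH-\zeta|\le\rho\}&\lesssim\rho^{2D/q},&&|H|=1,\ \zeta\in V,\ \rho>0.\label{nonconc}
\end{align}
\end{lemma}

\begin{proof}
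For \eqref{restr2}, apply \eqref{restr} to $|\xi|^{-D}f(\cdot/|\xi|)$, whose $L^{q'}$-norm is $|\xi|^{-D/q}\|f\|_{q'}$. For \eqref{nonconc}, take $\hat f=\chi((\cdot-\zeta)/\rho)$, where $\chi$ is a bump function equal to $1$ on the unit ball. Then $\|f\|_{q'}\sim\rho^{D/q}$.
\end{proof}

\section{Curvature of orbits and examples}\label{sec:curv}

\subsection{Two standard estimates}
The first one is a uniform version of Littman's theorem \cite{Li}.

\begin{lemma}\label{littman}
Let $P$ be a compact manifold, $\Phi:K\times P\to\RR$ a smooth function and $r\ge1$. Assume that for each $\omega\in P$ the Hessian of $\Phi(\cdot,\omega)$ has rank at least $r$ at all critical points. Then
$$
\Big|\int_Ke^{i\la\Phi(k,\omega)}\,dk\Big|\lesssim(1+\la)^{-r/2}\qquad\text{for all }\la\ge0,\ \omega\in P .
$$
\end{lemma}

\begin{proof}
By compactness we may localize to a small neighborhood of a point of $K\times P$. If the point is not critical, we integrate by parts. Otherwise we choose coordinates on $K$ in which the Hessian with respect to the first $r$ variables is non-degenerate. We then apply the method of stationary phase in these variables, with all other variables as parameters.
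\end{proof}

The second one is Esseen's inequality for an $\RR^l$-valued random variable $\Xi$:
\begin{equation}\label{esseen}
\PP\{|\Xi|\le\ve\}\lesssim\ve^l\int_{|\zeta|\le1/\ve}\big|\EE\, e^{i\langle\zeta,\Xi\rangle}\big|\,d\zeta .
\end{equation}
It follows by majorizing the indicator function of the unit ball by a non-negative function whose Fourier transform is supported in the unit ball.

\subsection{The classical groups}
For $0\ne\beta\in\RR^n$, let $\nu(\beta)$ be the number of pairs $i<j$ with $\beta_i+\beta_j\ne0$. If $\beta$ has $a$ positive, $b$ negative and $c$ vanishing entries, then $\nu(\beta)\ge\binom a2+\binom b2+c(n-c)$. Consequently,
\begin{equation}\label{count}
\begin{cases}
\nu(\beta)\ge n-1,&\text{if } c\ge1,\\
\nu(\beta)\ge1,\,2,\,4\ \text{ for }\ n\ge3,\,4,\,5\text{, respectively,}&\text{if } c=0 .
\end{cases}
\end{equation}

We write $G_n$ for $SO(n)$, $U(n)$ or $Sp(n)$, according as $\FF=\RR$, $\CC$ or $\HH$.

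\begin{lemma}\label{haar}
Let $n\ge5$ if $\FF=\RR$, $n\ge3$ if $\FF=\CC$, and $n\ge2$ if $\FF=\HH$. Then
$$
\Big|\int_{G_n}e^{i\re\tr(ZU)}\,dU\Big|\lesssim(1+|Z|)^{-2}\qquad\text{for all } Z\in\FF^{n\times n}.
$$
\end{lemma}

\begin{proof}
Let $|Z|=1$. We differentiate the phase along the curves $Ue^{sA}$, with $A$ skew-Hermitian. This shows that $U$ is critical exactly when $ZU$ is Hermitian. In that case let $\beta\ne0$ be the vector of eigenvalues of $ZU$. In an orthonormal eigenbasis, the second derivative is
$$
\re\tr(ZUA^2)=-\sum_{i<j}(\beta_i+\beta_j)|A_{ij}|^2-\sum_i\beta_i|A_{ii}|^2 .
$$
With $d=\dim_\RR\FF$, this quadratic form in $A$ has rank $d\,\nu(\beta)+(d-1)(n-c)$. By \eqref{count}, the rank is at least $4$ in each of the three cases. Now apply Lemma \ref{littman}.
\end{proof}

\subsection{Isotropy representations}
Let $G/K$ be an irreducible symmetric space of non-compact type, with $K$ connected, and let $V=\mathfrak p$. Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p$, with positive restricted roots $\Sigma^+$ of multiplicities $m_\alpha$ (see \cite{He}). Put
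$$
r_0:=\min_{X,Y\in\mathfrak a\setminus\{0\}}\ \sum_{\alpha\in\Sigma^+:\ \alpha(X)\alpha(Y)\ne0}m_\alpha .
$$

\begin{lemma}\label{roots}
We have $r_0\ge1$, and $|\vp_H(X)|\lesssim(1+|H||X|)^{-r_0/2}$ for all $H,X\in\mathfrak p$.
\end{lemma}

\begin{proof}
Let $X\in\mathfrak a\setminus\{0\}$, and let $L\neq\{0\}$ be the span of the roots which do not vanish at $X$. The reflection in such a root preserves $L$, since the root lies in $L$. The reflection in any other root fixes $X$, and hence also preserves $L$. The Weyl group acts irreducibly, so $L=\mathfrak a^*$. This shows that $r_0\ge1$.

Next, let $H,X\in\mathfrak p$ be unit vectors, and write $B$ for the Killing form and $Y=kH$. The derivative of $\langle kH,X\rangle$ along $e^{sA}k$, $A\in\mathfrak k$, is $B(A,[Y,X])$. Thus $k$ is critical exactly when $[X,Y]=0$. After a conjugation we may then assume that $X,Y\in\mathfrak a$. The Hessian is
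$$
A\mapsto-B([A,Y],[A,X]).
$$
It is diagonal with respect to the root space decomposition of $\mathfrak k$. On the summand belonging to $\alpha$, which has dimension $m_\alpha$, it equals $\alpha(X)\alpha(Y)$ times a definite form. Its rank is therefore at least $r_0$, and Lemma \ref{littman} applies.
\end{proof}

\subsection{Examples of admissible actions}

\begin{example}\label{exroots}
The pair $(K,\mathfrak p)$ is admissible in each of the following cases:
\begin{itemize}
\item[(i)] all multiplicities are at least $4$;
\item[(ii)] the rank $r$ is at least $4$, and there is a basis $e_1,\dots,e_r$ of $\mathfrak a^*$ such that all $e_i\pm e_j$, $i<j$, are roots of multiplicity at least $2$.
\end{itemize}
\end{example}

\begin{proof}
By Lemmas \ref{criterion} and \ref{roots}, it suffices to show that $r_0\ge4$. In case (i) this is clear.

In case (ii), given $X,Y\ne0$, we need two of the roots $e_i\pm e_j$ which vanish neither at $X$ nor at $Y$. Put $X_i=e_i(X)$, $Y_i=e_i(Y)$ and $\beta_i=X_iY_i$. If $\beta=0$, choose $i,j$ with $X_i\ne0$ and $Y_j\ne0$. Then $i\ne j$, and both roots $e_i\pm e_j$ have the required property. If $\beta\ne0$, then $\nu(\beta)\ge2$ by \eqref{count}. Since
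$$
(X_i+X_j)(Y_i+Y_j)+(X_i-X_j)(Y_i-Y_j)=2(\beta_i+\beta_j),
$$
every pair counted by $\nu(\beta)$ provides one such root.
\end{proof}

\begin{example}\label{extensor}
Let $n_1,\dots,n_l\ge3$. The action of $U(n_1)\times\dots\times U(n_l)$ on $\CC^{n_1}\otimes\dots\otimes\CC^{n_l}$ is admissible.
\end{example}

\begin{proof}
Fix $0<a<2$. Lemma \ref{haar} and \eqref{esseen} show that $\PP\{|\tr(ZU)|\le\ve|Z|\}\lesssim\ve^2\log(2/\ve)$ for $Z\ne0$ and $\ve\le1$. Hence
\begin{equation}\label{negmom}
\EE\,|\ell(U)|^{-a}\lesssim|\ell|^{-a}
\end{equation}
for every complex linear form $\ell\ne0$ on $\CC^{n_i\times n_i}$. Passing to the largest component, we obtain \eqref{negmom} also for linear maps into a fixed space $\CC^N$.

The Hermitian product of $(U_1\otimes\dots\otimes U_l)H$ and $X$ is a multilinear form in $U_1,\dots,U_l$, whose coefficient tensor has norm $|H||X|$. Write it as $\tr(ZU_l)$, where $Z$ is multilinear in $U_1,\dots,U_{l-1}$. We apply Lemma \ref{haar} in $U_l$, and then \eqref{negmom} in each remaining variable. This gives
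$$
|\vp_H(X)|\lesssim\EE\,|Z|^{-a}\lesssim(|H||X|)^{-a}.
$$
Since $|\vp_H|\le1$, we obtain \eqref{decay2}.
\end{proof}

For real matrices, and for Hermitian matrices, \eqref{decay2} fails when $H$ and $X$ both have rank one (up to a scalar matrix). These cases need different arguments, which are given in Sections \ref{sec:norms} and \ref{sec:sym}.

\section{The main theorem and preparatory steps}\label{sec:main}

\subsection{The main result}

\begin{thm}\label{mainthm}
Let $D\ge3$, let $(K,V)$ be admissible, and let $\mu\in\F(K)$. Then $\M_\mu$ is bounded on $L^p(V)$ for every $p>D/(D-1)$.
\end{thm}

\begin{cor}\label{maincor}
Let $(K,V)$ be as in the theorem, and let $S$ be the boundary of a $K$-invariant convex body which contains the origin in its interior. Then $\M_S$ is bounded on $L^p(V)$ if and only if $p>D/(D-1)$.
\end{cor}

In view of Example \ref{extensor}, the corollary applies for instance to the injective and projective norms on complex tensors.

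\subsection{Mean square bounds for $\hat\mu$}
In the rest of this section and in the next one, the hypotheses of Theorem \ref{mainthm} are in force. Let $\mu$ be the translate by $c\in V$ of the invariant measure $\mu_0$. We put
$$
w(\xi):=|\widehat{\mu_0}(\xi)|^2+|\nabla\widehat{\mu_0}(\xi)|^2,\qquad W(\xi):=\int_1^2w(t\xi)\,dt .
$$
Both functions are bounded and $K$-invariant.

\begin{lemma}\label{energy}
The following hold true:
\begin{itemize}
\item[(a)] $\int_{|\xi|\le\la}\big(w(\xi)+W(\xi)\big)\,d\xi\lesssim\la$ for all $\la\ge1$;
\item[(b)] $W(\xi)\lesssim|\xi|^{-3/2}$ for all $|\xi|\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\tau$ be one of the measures $\mu_0,x_1\mu_0,\dots,x_D\mu_0$. Then $|\tau|\lesssim\mu_0$, and so by \eqref{growth}
$$
\int|\hat\tau(\xi)|^2e^{-|\xi|^2/\la^2}\,d\xi\lesssim\la^D\iint e^{-\la^2|x-y|^2/4}\,d\mu_0(x)\,d\mu_0(y)\lesssim\la .
$$
This proves the bound for $w$, and the bound for $W$ follows by a change of variables.

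(b) Each of the measures $\tau$ has compact support. Hence $\hat\tau$ is reproduced by convolution with a Schwartz function, and the Cauchy--Schwarz inequality gives
$$
w(\xi)\lesssim\int w(\zeta)(1+|\xi-\zeta|)^{-D-3}\,d\zeta .
$$
Let $\la=|\xi|$. Since $w$ is invariant, we obtain $W(\xi)\lesssim\int w(\zeta)\Omega(\zeta)\,d\zeta$, where
$$
\Omega(\zeta):=\int_1^2\int_K(1+|tk\xi-\zeta|)^{-D-3}\,dk\,dt .
$$

The condition $|tk\xi-\zeta|\le\rho$ confines $t$ to an interval of length $2\rho/\la$. For each such $t$, it confines $k\xi/\la$ to a ball of radius $\rho/\la$. By \eqref{nonconc} with $q=4D/3$, the set of these pairs $(t,k)$ has measure $\lesssim(\rho/\la)^{5/2}$. Summing over dyadic $\rho\ge1$, we find that $\Omega\lesssim\la^{-5/2}$.

By (a), the region $|\zeta|\le4\la$ thus contributes $O(\la^{-3/2})$. Outside this region we have $\Omega(\zeta)\lesssim|\zeta|^{-D-3}$, and the contribution is $O(\la^{-3})$.
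\end{proof}

\subsection{Dyadic decompositions}
Fix a smooth radial function $\chi_0$ which equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Let $Q_l$ be the Fourier multiplier operator with symbol $\chi_0(2^{-l}\xi)$, and put
$$
P_l:=Q_l-Q_{l-1},\qquad \M^kf:=\sup_{2^k\le t\le2^{k+1}}|A_tf|\qquad(k,l\in\mathbb Z).
$$

\begin{lemma}\label{sobolev}
Let $j\ge1$ and $\la=2^j$. Then
$$
\|\M^0P_jf\|_2^2\lesssim\la\int_{\la/2\le|\xi|\le2\la}W(\xi)\,|\hat f(\xi)|^2\,d\xi .
$$
\end{lemma}

\begin{proof}
Every $F\in C^1([1,2])$ satisfies
$$
\sup|F|^2\lesssim\la\int_1^2|F|^2\,dt+\la^{-1}\int_1^2|F'|^2\,dt.
$$
We apply this to $F(t)=A_tP_jf(x)$ and integrate in $x$. The multiplier of $A_t$ is $m_t(\xi)=e^{-it\langle c,\xi\rangle}\widehat{\mu_0}(t\xi)$. For $|\xi|\le2\la$ it satisfies $|m_t(\xi)|^2+\la^{-2}|\partial_tm_t(\xi)|^2\lesssim w(t\xi)$. Plancherel's theorem concludes the proof.
\end{proof}

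\section{The proof of Theorem \ref{mainthm}}\label{sec:proof}

The operator $\M_\mu$ is bounded on $L^\infty$. By interpolation, we may therefore assume that $D/(D-1)<p\le2$.

\subsection{Dilations of unit size}

\begin{prop}\label{local}
There is an $\ve=\ve(p)>0$ such that $\|\M^0P_jf\|_p\lesssim2^{-\ve j}\|f\|_p$ for all $j\ge1$.
\end{prop}

\begin{proof}
Lemmas \ref{sobolev} and \ref{energy}(b) give
\begin{equation}\label{L2}
\|\M^0P_jf\|_2\lesssim2^{-j/4}\|f\|_2 .
\end{equation}

Next, let $q>D$ and $\la=2^j$. We use the invariance of $W$, then \eqref{restr2}, and then Lemma \ref{energy}(a):
\begin{align*}
\int_{\la/2\le|\xi|\le2\la}W(\xi)|\hat f(\xi)|^2\,d\xi
&=\int_{\la/2\le|\xi|\le2\la}W(\xi)\int_K|\hat f(k\xi)|^2\,dk\,d\xi\\
&\lesssim\la^{1-2D/q}\|f\|_{q'}^2 .
\end{align*}
By Lemma \ref{sobolev}, we arrive at the key estimate
\begin{equation}\label{key}
\|\M^0P_jf\|_2\lesssim2^{j(1-D/q)}\|f\|_{q'} .
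\end{equation}
By density it holds for all $f\in L^{q'}$.

Since $\mu$ has compact support, there is a constant $C_0$ such that for $1\le t\le2$ and $|x|\ge C_0$ the kernel of $A_tP_j$ is $O(2^{-j}|x|^{-D-1})$. Tile $V$ by unit cubes $I$, and let $I^*$ be the $C_0$-neighborhood of $I$. On $I$ we then have
$$
\M^0P_jf\le\M^0P_j(f1_{I^*})+C2^{-j}\,|f|*(1+|\cdot|)^{-D-1}.
$$
As $q'<2$, the $L^{q'}(I)$-norm of the first term is at most its $L^2$-norm, which we bound by \eqref{key}. The sets $I^*$ have bounded overlap, so summing over $I$ yields
\begin{equation}\label{Lq}
\|\M^0P_jf\|_{q'}\lesssim2^{j(1-D/q)}\|f\|_{q'} .
\end{equation}

Finally, define $\theta$ by $1/p'=(1-\theta)/q+\theta/2$. Interpolation between \eqref{L2} and \eqref{Lq} bounds the norm on $L^p$ by a multiple of
$$
2^{j[(1-\theta)(1-D/q)-\theta/4]}.
$$
Since $p'<D$, the number $\theta$ tends to a positive limit as $q\downarrow D$. The exponent is thus negative once $q$ is close enough to $D$.
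\end{proof}

\subsection{All dilations}
Let $M_{HL}$ be the Hardy--Littlewood maximal operator. We have $\M^kQ_{-k}f\lesssim M_{HL}f$ uniformly in $k$, and hence
\begin{equation}\label{split}
\M^kf\le CM_{HL}f+\sum_{j\ge1}\M^kP_{j-k}f .
\end{equation}
By scaling, $\M^kP_{j-k}$ has the same norm on $L^p$ as $\M^0P_j$. So Proposition \ref{local} shows that the best constant $B_N$ in
$$
\Big\|\sup_{|k|\le N}\M^kf\Big\|_p\le B_N\|f\|_p
$$
is finite. By approximation, this inequality extends to non-negative continuous functions in $L^p$. We must bound $B_N$ independently of $N$.

Fix $j\ge1$, and consider the operator $\{g_k\}\mapsto\{\M^kP_{j-k}g_k\}$, where $|k|\le N$. Its norm on $L^p(\ell^p)$ is $O(2^{-\ve j})$. Since $\mu$ is positive,
$$
\Big\|\sup_k\M^kP_{j-k}g_k\Big\|_p\le B_N\Big\|\sup_k|P_{j-k}g_k|\Big\|_p\lesssim B_N\Big\|M_{HL}\big(\sup_k|g_k|\big)\Big\|_p .
$$
So its norm on $L^p(\ell^\infty)$ is $O(B_N)$. We linearize the suprema in $t$ and interpolate. This shows that its norm on $L^p(\ell^2)$ is $O(2^{-\ve jp/2}B_N^{1-p/2})$.

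Now choose $g_k=(P_{j-k-1}+P_{j-k}+P_{j-k+1})f$, so that $P_{j-k}g_k=P_{j-k}f$. The Littlewood--Paley inequality gives
$$
\Big\|\sup_{|k|\le N}\M^kP_{j-k}f\Big\|_p\lesssim2^{-\ve jp/2}B_N^{1-p/2}\|f\|_p .
$$
Summing in $j$ by means of \eqref{split}, we find that $B_N\le C+CB_N^{1-p/2}$, with $C$ independent of $N$. Hence $\sup_NB_N<\infty$, and Theorem \ref{mainthm} follows. \qed

\subsection{The proof of Corollary \ref{maincor}}
Sufficiency follows from Remark \ref{convex} and Theorem \ref{mainthm}. For necessity we use Stein's example
$$
f(x):=|x|^{1-D}\big(\log(1/|x|)\big)^{-1}1_{\{|x|<1/2\}},
$$
which lies in $L^p$ for $p\le D/(D-1)$. Every $x\ne0$ can be written as $x=ty_0$, with $t>0$ and $y_0\in S$. Since $S$ is locally a Lipschitz graph, the area of $S\cap B(y_0,r)$ is $\gtrsim r^{D-1}$ for small $r$. Therefore
$$
A_tf(x)\gtrsim\int_0^{r_1}\frac{dr}{r\log(1/r)}=\infty
$$
for some $r_1>0$, with a constant depending on $x$. The function $f$ is an increasing limit of non-negative continuous functions with compact support. So no a priori estimate can hold on $L^p$. \qed

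\section{An application to unitarily invariant norms}\label{sec:norms}

By Corollary \ref{maincor}, and after a transposition if necessary, Theorem \ref{normthm} reduces to the following result.

\begin{prop}\label{rect}
Let $n$ be as in Lemma \ref{haar}, and let $m\ge1$. Then the action of $G_m\times G_n$ on $\FF^{m\times n}$ by left and right multiplication is admissible.
\end{prop}

\subsection{Reduction to a positive kernel}
Let $|H|=1$, and choose unit vectors $a\in\FF^m$, $b\in\FF^n$ with $Hb=\|H\|a$. We have $\langle X,UHU'\rangle=\re\tr(ZU')$, where $Z=X^*UH$. Moreover,
$$
|Z|\ge|Zb|=\|H\|\,|X^*Ua|\gtrsim|X^*Ua| .
$$
Applying Lemma \ref{haar} to the integral in $U'$, we obtain
\begin{equation}\label{poskernel}
|\vp_H(X)|\lesssim\int(1+|X^*u|)^{-2}\,du,
\end{equation}
where $u$ runs over the unit sphere of $\FF^m$. The right-hand side no longer depends on $H$.

If $m=1$, this is already \eqref{decay2}. Suppose next that $\FF=\CC$ or $\HH$. There is a unit vector $e$ such that $|X^*u|\ge\|X\|\,|e^*u|$ for all $u$, and $\PP\{|e^*u|\le\ve\}\lesssim\ve^2$. So \eqref{poskernel} again implies \eqref{decay2}. We are left with the case $\FF=\RR$, $m\ge2$.

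\subsection{The real case}
Put $\gamma(y):=e^{-|y|^2}$ for $y\in\RR^n$, and
$$
\kappa(X):=\int_{S^{m-1}}\gamma(X^*u)\,du .
$$

\begin{lemma}\label{radon}
If $q>D=mn$, then for all $f\ge0$
$$
\iint\kappa(X-X')f(X)f(X')\,dX\,dX'\lesssim\|f\|_{q'}^2 .
$$
\end{lemma}

\begin{proof}
The function $\gamma$ is a multiple of $\eta*\eta$, where $\eta(y)=e^{-2|y|^2}$. The left-hand side is thus a multiple of $\|Tf\|^2_{L^2(du\,dy)}$, where
$$
Tf(u,y):=\int\eta(y-X^*u)f(X)\,dX .
$$
By duality we have to show that $\|T^*F\|_q\lesssim\|F\|_2$. Here
$$
T^*F(X)=\int g_u(X^*u)\,du,\qquad g_u:=\eta*F(u,\cdot).
$$

Put $s:=q/m>2$ and $\psi(u):=\|F(u,\cdot)\|_2$. By Young's inequality, $\|g_u\|_s\lesssim \psi(u)$. For $u_1,\dots,u_m\in S^{m-1}$, the linear map $X\mapsto(X^*u_1,\dots,X^*u_m)$ has Jacobian $|\det(u_1,\dots,u_m)|^n$. Hence, by Minkowski's inequality,
\begin{equation}\label{multilin}
\|T^*F\|_q^m=\|(T^*F)^m\|_s\lesssim\int|\det(u_1,\dots,u_m)|^{-\theta}\prod_{i=1}^m\psi(u_i)\,du_i,
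\end{equation}
where $\theta:=n/s=D/q<1$.

Write $u'=(u_2,\dots,u_m)$ and $|\det(u_1,u')|=\Delta h$. Here $\Delta=\Delta(u')$ is the $(m-1)$-dimensional volume spanned by $u'$, and $h$ is the distance from $u_1$ to the span of $u'$. By the Cauchy--Schwarz inequality, the square of the integral in \eqref{multilin} is at most
\begin{equation}\label{schur}
\iint \psi(u_1)^2\Delta^{-2\theta}h^{-\theta}\,du_1\,du'\ \cdot\ \iint\prod_{i=2}^m\psi(u_i)^2\,h^{-\theta}\,du_1\,du' .
\end{equation}

Since $\theta<1$, the integral $\int h^{-\theta}\,du_1$ is a finite constant. So the second factor is a multiple of $\|\psi\|_2^{2(m-1)}$.

By rotation invariance, $\int\Delta^{-2\theta}h^{-\theta}\,du'$ does not depend on $u_1$. It therefore equals its mean in $u_1$, which is a multiple of $\int\Delta^{-2\theta}\,du'$. Now $\Delta$ is the product, over $3\le i\le m$, of the distances from $u_i$ to the span of $u_2,\dots,u_{i-1}$. These spans have codimension at least $2>2\theta$. Integrating successively in $u_m,\dots,u_3$, we see that $\int\Delta^{-2\theta}\,du'$ is finite.

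Thus \eqref{schur} is $O(\|\psi\|_2^{2m})=O(\|F\|_2^{2m})$, as required.
\end{proof}

By scaling, the lemma gives the bound $R^{2D/q}\|f\|_{q'}^2$ if $\kappa$ is replaced by $\kappa(\cdot/R)$. On the other hand, \eqref{poskernel} implies that
$$
|\vp_H(X)|\lesssim\sum_{l\ge0}2^{-2l}\kappa(2^{-l}X).
$$
For $q>D$, we conclude from \eqref{TT} that
$$
\int_K|\hat f(kH)|^2\,dk\lesssim\sum_{l\ge0}2^{-2l(1-D/q)}\|f\|_{q'}^2\lesssim\|f\|_{q'}^2 .
$$
This proves Proposition \ref{rect}, and with it Theorem \ref{normthm}. \qed

\section{An application to symmetric spaces}\label{sec:sym}

According to Cartan's classification \cite[Chapter X]{He}, all but finitely many irreducible symmetric spaces of non-compact type belong to the following families:
\begin{itemize}
\item[(1)] The types BDI, AIII and CII. Their isotropy representations are the actions on $\FF^{m\times n}$ from Proposition \ref{rect}, which covers all but finitely many of them.
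\item[(2)] The type AII, whose multiplicities equal $4$. It is covered by Example \ref{exroots}(i).
\item[(3)] The type DIII, and the complex groups of types B, C and D. For rank at least $4$ they are covered by Example \ref{exroots}(ii).
\item[(4)] The type AI, the complex groups of type A, and the type CI.
\end{itemize}
In (4), the space $\mathfrak p=V_n$ consists, respectively, of
\begin{itemize}
\item the traceless real symmetric $n\times n$ matrices, with $K_n=SO(n)$ acting by $U\cdot X=UXU^*$;
\item the traceless complex Hermitian matrices, with $K_n=U(n)$ acting by $U\cdot X=UXU^*$;
\item the complex symmetric matrices, with $K_n=U(n)$ acting by $U\cdot X=UXU^T$.
\end{itemize}
By Theorem \ref{mainthm}, the next result thus completes the proof of Theorem \ref{symthm}. We have not tried to optimize the bound on $n$.

\begin{prop}\label{square}
In each of the three cases in {\rm(4)}, $(K_n,V_n)$ is admissible for $n\ge1700$.
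\end{prop}

The idea is that $\vp_H(X)$ can decay slowly only if $X$ is close to a matrix of small rank, up to a scalar matrix. Such matrices fill a set of dimension $O(n)$, whereas $D\sim n^2$.

We shall also consider symmetric and Hermitian matrices with non-zero trace. In the first two cases, $X^\circ$ denotes the traceless part of $X$, and a \emph{scalar} is a real multiple of the identity. In the third case we put $X^\circ=X$, and the only scalar is $0$. Scalars are fixed by $K_n$. So Lemma \ref{roots} implies that, for $n\ge2$,
\begin{equation}\label{half}
\Big|\int_{K_n}e^{i\langle U\cdot Y,X\rangle}\,dU\Big|\lesssim(1+\|Y^\circ\|\,\|X^\circ\|)^{-1/2}.
\end{equation}

\subsection{Diagonal blocks of a random point of an orbit}
Given $H\in V_n$, put $Y:=U\cdot H$, where $U$ is Haar distributed. Let $Y_1,Y_2,\dots$ be the consecutive $2\times2$ diagonal blocks of $Y$. Let $Y'$ be the matrix obtained from $Y$ by deleting the first two rows and columns.

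\begin{lemma}\label{smallball}
Let $n\ge10$ and $\|H\|=1$. Then, for all $\ve>0$,
$$
\PP\{\|Y_1^\circ\|\le\ve\}\lesssim\ve^{1/2},\qquad\PP\{\|(Y')^\circ\|\le\ve\}\lesssim\ve^{(n-9)/2}.
$$
\end{lemma}

\begin{proof}
Fix a unit vector $X_0\in V_n$ which is supported in the first block. Then $|\langle Y,X_0\rangle|\lesssim\|Y_1^\circ\|$. So the first estimate follows from \eqref{esseen} and \eqref{half}.

For the second estimate, we may assume that $\ve\le1/4$. We regard matrices as forms, writing $H(x,y)=x^*Hy$ in the first two cases and $H(x,y)=x^THy$ in the third. Then $Y'$ represents the restriction of $H$ to a uniformly distributed subspace $L$ of codimension $2$. Call $L$ \emph{bad} if $\|(H-c)|_L\|\le\ve$ for some scalar $c$. We need to bound the probability that $L$ is bad.

Suppose that a bad subspace $L_0$ exists, with scalar $c_0$. Writing $\pi_E$ for the orthogonal projection onto a subspace $E$, we define
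$$
B(x,y):=(H-c_0)(x,y)-(H-c_0)(\pi_{L_0}x,\pi_{L_0}y).
$$
This form is symmetric or Hermitian. It vanishes on $L_0\times L_0$, and so it has rank at most $4$. Since $H\in V_n$ and $\|H\|=1$, we have $\|H-c_0\|\ge1/2$. Hence $\|B\|\ge1/4$. Let $E$ be the orthogonal complement of the kernel of $B$, so that $B(x,y)=B(\pi_Ex,\pi_Ey)$.

Now let $L$ be any bad subspace, with scalar $c$. Testing on a unit vector in $L\cap L_0$ shows that $\|c-c_0\|\le2\ve$. Therefore $\|B|_L\|\le4\ve$. Put
$$
\sigma:=\min\{|\pi_Lv|:v\in E,\ |v|=1\}.
$$
The map $\pi_E|_L$ is the adjoint of $\pi_L|_E$. So if $\sigma>0$, every unit vector of $E$ has the form $\pi_Ex$ with $x\in L$ and $|x|\le1/\sigma$. It follows that $1/4\le\|B\|\le4\ve/\sigma^2$. In any case, then, $\sigma\le4\sqrt\ve$.

The unit sphere of $E$ has real dimension at most $7$, and hence it has a $\sqrt\ve$-net with $O(\ve^{-7/2})$ points. This net does not depend on $L$. For a bad $L$, one of its points $v$ satisfies $|\pi_Lv|\le5\sqrt\ve$. For a fixed unit vector $v$, this event has probability $O(\ve^{(n-2)/2})$. A union bound concludes the proof.
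\end{proof}

\begin{lemma}\label{product}
Let $1\le j\le25$, $n\ge50+2j$ and $0\ne H\in V_n$. Then
$$
\EE\prod_{i=1}^j\|Y_i^\circ\|^{-1/5}\lesssim\|H\|^{-j/5}.
$$
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\|H\|=1$. Lemma \ref{smallball} shows that $\EE\|Y_1^\circ\|^{-2/5}\lesssim1$, which settles the case $j=1$.

For $j\ge2$ we use induction. Replace $U$ by $\diag(I_2,U')U$, where $U'\in K_{n-2}$ is Haar distributed and independent of $U$. This does not change the distribution of $Y$. It leaves $Y_1$ fixed and replaces $Y'$ by $U'\cdot Y'$. We integrate first in $U'$, applying the induction hypothesis to $(Y')^\circ\in V_{n-2}$. The expectation is then bounded by a multiple of
$$
\EE\,\|Y_1^\circ\|^{-1/5}\|(Y')^\circ\|^{-(j-1)/5}
\le\big(\EE\|Y_1^\circ\|^{-2/5}\big)^{1/2}\big(\EE\|(Y')^\circ\|^{-2(j-1)/5}\big)^{1/2}.
$$
Both factors are bounded by Lemma \ref{smallball}, because $2(j-1)/5<10<(n-9)/2$.
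\end{proof}

\subsection{The proof of Proposition \ref{square}}
By the spectral theorem, or by Takagi's factorization in the third case, the orbit of any $X\in V_n$ contains a real diagonal matrix with entries $x_1\ge\dots\ge x_n$. In the third case these entries are non-negative. For $1\le i\le25$, we define blocks $X_i$ and a number $\delta(X)\le\|X\|$ as follows:
\begin{align*}
X_i&:=\diag(x_i,x_{n+1-i}),&\delta(X)&:=\tfrac12(x_{25}-x_{n-24})&&\text{in the first two cases,}\\
X_i&:=\diag(x_{2i-1},x_{2i}),&\delta(X)&:=x_{50}&&\text{in the third case.}
\end{align*}
The orbit of $X$ then contains a matrix $\diag(X_1,\dots,X_{25},X'')$ with
\begin{equation}\label{blocks}
\|X_i^\circ\|\ge\delta(X)\quad\text{for } i\le25,\qquad\|X''-c\|\le\delta(X),
\end{equation}
for some scalar $c$ with $\|c\|\le\|X\|$.

\smallskip

\emph{Step 1: decay.} Let $|H|=1$. Since $\vp_H$ is invariant, we may assume that $X$ is this block diagonal matrix. In the integral defining $\vp_H(X)$, we multiply $U$ on the left by a Haar distributed element of the block diagonal subgroup $K_2^{25}\times\{I\}$. The integral over this subgroup splits into $25$ factors, and we apply \eqref{half} with $n=2$ to each of them. By \eqref{blocks} and Lemma \ref{product},
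$$
|\vp_H(X)|\lesssim\EE\prod_{i=1}^{25}\big(1+\delta(X)\|Y_i^\circ\|\big)^{-1/2}
\le\delta(X)^{-5}\,\EE\prod_{i=1}^{25}\|Y_i^\circ\|^{-1/5}\lesssim\delta(X)^{-5}.
$$
Since $|\vp_H|\le1$, we may replace $\delta(X)$ by $1+\delta(X)$ here. Taking the geometric mean with \eqref{half}, we get
\begin{equation}\label{twoscale}
|\vp_H(X)|\lesssim(1+\|X\|)^{-1/4}(1+\delta(X))^{-5/2}.
\end{equation}

\emph{Step 2: volume.} Let $1\le r\le R$, and suppose that $\|X\|\le R$ and $\delta(X)\le r$. By \eqref{blocks}, $X$ lies within distance $O(r)$ of a matrix of the form $c+F\Lambda F^*$, or $F\Lambda F^T$ in the third case. Here $F$ is an $n\times50$ matrix with $\|F\|\le1$, the matrix $\Lambda$ is real and diagonal, and $\|c\|,\|\Lambda\|\le2R$.

These matrices form the image of a bounded subset of $\RR^\ell$, $\ell:=100n+51$, under a map with Lipschitz constant $O(R)$. They can thus be covered by $O(R^\ell)$ unit balls. Consequently,
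\begin{equation}\label{volume}
\big|\{X\in V_n:\|X\|\le R,\ \delta(X)\le r\}\big|\lesssim R^\ell r^D .
\end{equation}

\emph{Step 3: summation.} Let $s>D/2$. By \eqref{twoscale} and \eqref{volume},
$$
\int_{V_n}|\vp_H(X)|^s\,dX\lesssim\sum_{1\le r\le R}R^{\ell-s/4}\,r^{D-5s/2},
$$
where $r$ and $R$ run over dyadic numbers. The exponent of $r$ is negative. For $n\ge1700$ we have $D\ge n(n+1)/2-1\ge8\ell$, so the exponent of $R$ is negative as well. The sum is therefore finite and independent of $H$, and Lemma \ref{criterion} applies. This proves Proposition \ref{square}, and with it Theorem \ref{symthm}. \qed

\end{document}
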